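\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\scrL}{\mathscr{L}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Periodic patterns: a short proof]{A short proof of the existence of periodic equilibrium patterns for the Yukawa interaction}
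\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fall's theorem that doubly periodic slabs, stationary for surface tension plus screened Coulomb repulsion, bifurcate from a flat slab. It rests on one elementary estimate for the volume potential of an arbitrary measurable set. The same estimate yields Fall's lamellae and his lattices of near-cylinders and near-balls. We also show that these cylinders and balls are never exactly round.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\kappa,\gamma>0$. This note concerns stationary sets in $\R^3$, under a volume constraint, of the energy
\[
|\partial\Omega|+\frac\gamma2\int_\Omega\int_\Omega G(x-y)\,dx\,dy,\qquad G(x)=\frac{e^{-\kappa|x|}}{|x|}.
\]
The Yukawa kernel $G$ solves $(\kappa^2-\Delta)G=4\pi\delta_0$. Energies of this kind describe sharp interfaces in copolymer melts and in activator-inhibitor systems, see Muratov \cite{Mu}. Put
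\[
U_\Omega(x):=\int_\Omega G(x-y)\,dy,\qquad \cH_\Omega:=H_{\partial\Omega}+\gamma U_\Omega\quad\text{on }\partial\Omega,
\]
where $H_{\partial\Omega}$ is the sum of the principal curvatures, positive for a ball. The Euler--Lagrange equation says that $\cH_\Omega$ is constant. As in \cite{Fa}, a $C^2$ set with this property, bounded or not, is called an \emph{equilibrium pattern}. Fall \cite{Fa} constructed several periodic families of such sets, and our purpose is to obtain them by a simpler argument. We fix $\alpha\in(0,1)$ throughout, and smooth means $C^\infty$.

We begin with the slabs
\[
\Omega_\vp:=\{(t,z)\in\R^2\times\R:\ |z|<\vp(t)\}.
\]
For $j=0,2$, let $X^j$ be the Banach space of $2\pi\Z^2$-periodic functions $\vp\in C^{j,\alpha}(\R^2)$ such that $\vp(t_1,t_2)=\vp(t_2,t_1)=\vp(-t_1,t_2)$. Set
\[
\bar v(t):=\cos t_1+\cos t_2,\qquad
X^2_\perp:=\Big\{v\in X^2:\ \int_{[-\pi,\pi]^2}v(t)\cos t_j\,dt=0\ \text{ for }j=1,2\Big\}.
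\]
The main theorem is \cite[Theorem 1.1]{Fa}.

\begin{Theorem}\label{th:slab}
Let $\kappa>0$ and assume that
\begin{equation}\label{eq:gamma}
\Big(\frac1\kappa-\frac1{\sqrt{\kappa^2+1}}\Big)^{-1}<2\pi\gamma\le(\kappa^2+1)^{3/2}.
\end{equation}
Then there are $\lambda_*=\lambda_*(\kappa,\gamma)>0$, $s_0>0$ and a smooth curve
\[
(-s_0,s_0)\to(0,\infty)\times X^2_\perp,\qquad s\mapsto(\lambda_s,v_s),
\]
with $(\lambda_0,v_0)=(\lambda_*,0)$, such that $\vp_s:=\lambda_s+s(\bar v+v_s)$ is positive and $\Omega_{\vp_s}$ is an equilibrium pattern. More precisely,
\begin{equation}\label{eq:value}
\cH_{\Omega_{\vp_s}}\equiv\cH_{\Omega_{\lambda_s}}\equiv\frac{2\pi\gamma}{\kappa^2}\big(1-e^{-2\kappa\lambda_s}\big).
\end{equation}
\end{Theorem}

This statement differs in two respects from the one in the arXiv version of \cite{Fa}, to which we always refer. First, the constant $\cH_{\Omega_\lambda}$ is evaluated there as $2\pi\gamma\operatorname{arcsinh}(2\lambda/\kappa)$. That is a slip of computation: this expression is unbounded in $\lambda$, while $U_\Omega\le\int G=4\pi/\kappa^2$ for every $\Omega$. The equation solved in \cite{Fa} is the first identity in \eqref{eq:value}, as here. Second, we allow equality in the upper bound of \eqref{eq:gamma}. In fact that bound can be dropped outside a discrete set of values of $\gamma$, see Remark \ref{rem:large}.

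The proof of Theorem \ref{th:slab} is contained in Sections \ref{s:prel} and \ref{s:slab}. The last two sections show that the other existence theorems of \cite{Fa} follow with little extra work. The first of these, \cite[Theorem 1.2]{Fa}, concerns the lamellae $\cL^\e_\psi:=\Omega_\psi+|\e|^{-1}\Z e_3$. We put $\cL^0_\psi:=\Omega_\psi$.

\begin{Theorem}\label{th:lam}
The number $s_0$ in Theorem \ref{th:slab} can be chosen so that the following holds. There are $\e_0>0$ and a smooth map
\[
(-\e_0,\e_0)\times(-s_0,s_0)\to(0,\infty)\times X^2_\perp,\qquad(\e,s)\mapsto(\lambda_{\e,s},v_{\e,s}),
\]
equal to $(\lambda_s,v_s)$ for $\e=0$, such that $\psi_{\e,s}:=\lambda_{\e,s}+s(\bar v+v_{\e,s})$ defines an equilibrium pattern $\cL^\e_{\psi_{\e,s}}$. On its boundary $\cH$ has the same value as for the flat lamellae $\cL^\e_{\lambda_{\e,s}}$.
\end{Theorem}

We treat cylinders ($N=2$) and balls ($N=3$) together. For $\vp:S^{N-1}\to(0,\infty)$ let
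\[
E_\vp:=\{r\theta:\ \theta\in S^{N-1},\ 0\le r<\vp(\theta)\}\times\R^{3-N},
\]
and identify $\R^N$ with $\R^N\times\{0\}\subset\R^3$.

\begin{Theorem}\label{th:latt}
Let $\kappa>0$ and $N\in\{2,3\}$. There is a set $\Gamma_N\subset(0,\infty)$, with finitely many points in each bounded interval, having the following property. For every $\gamma\in(0,\infty)\setminus\Gamma_N$ and every lattice $\scrL\subset\R^N$ of rank $M\in\{1,\dots,N\}$, there are $\e_0>0$, $c=c(\kappa,\scrL)>0$ and a smooth curve of even functions $(0,\e_0)\ni\e\mapsto w_\e\in C^{2,\alpha}(S^{N-1})$ such that
\[
\cH_{E_{1+w_\e}+\e^{-1}\scrL}\equiv\cH_{E_1},\qquad\|w_\e\|_{C^{2,\alpha}(S^{N-1})}\le e^{-c/\e}.
\]
None of the functions $w_\e$ is constant.
\end{Theorem}

Since all small $\gamma>0$ are admissible, this contains \cite[Theorems 1.3 and 1.4]{Fa}. The last assertion was obtained there for $M<N$ and left open for $M=N$.

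We now compare the proofs. The scheme of bifurcation from a simple eigenvalue is due to Crandall and Rabinowitz \cite{CR}. Its use in this problem, the symmetry classes, and the eigenvalues \eqref{eq:sigma} with their monotonicity come from \cite{Fa}. The laborious step in \cite{Fa} is to show that the nonlocal term depends smoothly on the set. Its first variation is written as a surface integral, the kernel is expressed through difference quotients, and the higher derivatives are estimated in H\"older norms with the Fa\`a di Bruno formula. This is done separately for planes, circles and spheres, in the last two cases along the lines of Cabr\'e, Fall and Weth \cite{CFW}. Surface integrals are also used by Frank \cite{Fr} for the liquid drop model, on which \cite{DGM,PMZ} build, and by Foghem and Fall \cite{FF} for undulated cylinders. For the bifurcation of lamellae in a two-dimensional torus, see Acerbi, Chen and Choi \cite{ACC}.

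Here we keep the volume integral. The gradient of $G$ is integrable in $\R^3$, though not on a surface, so one pointwise bound gives Lipschitz estimates for all derivatives with respect to the set (Lemma \ref{lem:key}). No cancellation inside the integral is needed, and the geometry of the set plays no role. The same bound makes the nonlocal part of the linearization compact, which removes the passage through Sobolev spaces and the regularity bootstrap. The Bessel integrals of \cite{Fa} are replaced by one Fourier identity.

The ideas behind Lemma \ref{lem:key} are classical in other settings. Pulling a potential back to a fixed body belongs to Lichtenstein's theory of rotating fluids, see Heilig \cite{He}. That shape derivatives do not worsen the singularity of a pulled-back kernel is familiar for boundary integral operators, see Potthast \cite{Po} and Costabel and Le Lou\"er \cite{CL}. No result of these papers is used below.

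\section{Preliminaries and notation}\label{s:prel}

We write $C^{0,1}$ for the space of bounded Lipschitz functions. Besides the smooth implicit function theorem in Banach spaces, we use two standard facts on a flat torus or a sphere. The inclusion $C^{0,1}\subset C^{0,\alpha}$ is compact, and $1-\Delta:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism, by Schauder theory \cite[Chapter 6]{GT}. Both facts pass to the subspaces of functions invariant under a group of isometries. On such subspaces the Fredholm alternative gives:
\begin{equation}\label{eq:fred}
\text{if $A:C^{2,\alpha}\to C^{0,\alpha}$ is injective and $A+\Delta$ is compact, then $A$ is an isomorphism.}
\end{equation}

We need two properties of $G$. The first is clear from its definition:
\begin{equation}\label{eq:DG}
|D^nG(x)|\le C_n|x|^{-1-n}e^{-\kappa|x|/3}\qquad(x\ne0,\ n\ge0).
\end{equation}
The second is that, for $k\in\R^2$ and $z\in\R$,
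\begin{equation}\label{eq:FT}
\int_{\R^2}G(r,z)e^{-ik\cdot r}\,dr=\frac{2\pi}{\mu}e^{-\mu|z|},\qquad\mu=\sqrt{\kappa^2+|k|^2}.
\end{equation}
Indeed, both sides are continuous and integrable in $z$, and both have Fourier transform $\zeta\mapsto4\pi/(\mu^2+\zeta^2)$. For the left side this is the equation $(\kappa^2-\Delta)G=4\pi\delta_0$.

Consider the Banach space of $C^1$ vector fields $\xi$ on $\R^3$ with finite norm $\|\xi\|:=\sup|\xi|+\sup|D\xi|$, where $|D\xi|$ is the operator norm. Let $\cU$ be the ball $\|\xi\|<1/2$. For $\xi\in\cU$, the map $\Phi_\xi:=\mathrm{id}+\xi$ is an orientation preserving $C^1$ diffeomorphism of $\R^3$, and $|\Phi_\xi(x)-\Phi_\xi(y)|\ge|x-y|/2$.

\begin{Lemma}\label{lem:key}
For every measurable set $E\subset\R^3$, the map
\[
T:\cU\to C^{0,1}(\R^3),\qquad T(\xi):=U_{\Phi_\xi(E)}\circ\Phi_\xi,
\]
is smooth, and
\begin{equation}\label{eq:DT}
DT(0)[\eta](x)=\int_E\dv_y\big[G(x-y)(\eta(y)-\eta(x))\big]\,dy.
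\end{equation}
\end{Lemma}

\begin{proof}
By a change of variables,
\begin{equation}\label{eq:T}
T(\xi)(x)=\int_EK(\xi,x,y)\,dy,\qquad K(\xi,x,y):=G\big(\Phi_\xi(x)-\Phi_\xi(y)\big)\det D\Phi_\xi(y).
\end{equation}
Let $\rho=|x-y|>0$ and $\|\eta_1\|,\dots,\|\eta_n\|\le1$. The argument of $G$ is affine in $\xi$, so the $n$-th derivative of the first factor of $K$ in these directions is
\[
D^nG\big(\Phi_\xi(x)-\Phi_\xi(y)\big)\big[\eta_1(x)-\eta_1(y),\dots,\eta_n(x)-\eta_n(y)\big].
\]
Each increment $\eta_i(x)-\eta_i(y)$ is bounded by $\rho$, and its $x$-derivative by $1$. By \eqref{eq:DG}, the displayed expression is therefore bounded by $C_n\rho^{-1}e^{-\kappa\rho/6}$, and its $x$-gradient by $C_n\rho^{-2}e^{-\kappa\rho/6}$. The second factor of $K$ is a cubic polynomial in $D\xi(y)$ and does not depend on $x$. Hence $K_n:=D^n_\xi K[\eta_1,\dots,\eta_n]$ satisfies, uniformly in $\xi\in\cU$,
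\begin{equation}\label{eq:major}
|K_n|+|\nabla_xK_n|\le C_n\,m(x-y),\qquad m(x):=\big(|x|^{-1}+|x|^{-2}\big)e^{-\kappa|x|/6}\in L^1(\R^3).
\end{equation}

Define $T_n(\xi)[\eta_1,\dots,\eta_n](x):=\int_EK_n\,dy$. This function of $x$ is bounded by $C_n\|m\|_{L^1}$. So is its Lipschitz constant: a given segment misses almost every $y$, so we may integrate $\nabla_xK_n$ along it and use Fubini's theorem. Thus $T_n(\xi)$ is an $n$-linear map into $C^{0,1}(\R^3)$, bounded uniformly in $\xi\in\cU$. If $\xi,\xi+\eta\in\cU$, Taylor's formula for $K_n$ and Fubini's theorem give, at every point $x$,
\[
T_n(\xi+\eta)-T_n(\xi)-T_{n+1}(\xi)[\eta,\cdot\,]=\int_0^1(1-\tau)\,T_{n+2}(\xi+\tau\eta)[\eta,\eta,\cdot\,]\,d\tau.
\]
The right side has norm $O(\|\eta\|^2)$ as an $n$-linear map into $C^{0,1}(\R^3)$. So $DT_n=T_{n+1}$ for all $n$, and $T=T_0$ is smooth. Finally,
\[
D_\xi K(0,x,y)[\eta]=\nabla G(x-y)\cdot(\eta(x)-\eta(y))+G(x-y)\dv\eta(y),
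\]
which is the integrand in \eqref{eq:DT}.
\end{proof}

\section{Periodic slabs}\label{s:slab}

\subsection{The linearized operator}
For positive $\vp\in X^2$, put
\[
\cF(\vp)(t):=\cH_{\Omega_\vp}(t,\pm\vp(t))=-\dv\frac{\nabla\vp}{\sqrt{1+|\nabla\vp|^2}}(t)+\gamma\,U_{\Omega_\vp}(t,\vp(t)).
\]
Since $\cH$ is invariant under isometries, the sign is irrelevant, and $\cF(\vp)$ has the periods and symmetries of $\vp$. For a constant $\lambda>0$, formula \eqref{eq:FT} with $k=0$ gives
\begin{equation}\label{eq:flat}
\cF(\lambda)=\gamma\int_0^{2\lambda}\frac{2\pi}{\kappa}e^{-\kappa z}\,dz=\frac{2\pi\gamma}{\kappa^2}\big(1-e^{-2\kappa\lambda}\big).
\end{equation}

\begin{Lemma}\label{lem:lin}
Near each constant $\lambda>0$, the map $\cF$ is smooth from $X^2$ to $X^0$. Let $L_\lambda:=D\cF(\lambda)$. Then $L_\lambda+\Delta$ is compact, and $L_\lambda$ multiplies the Fourier coefficient of index $k\in\Z^2$ by $\sigma_\lambda(|k|)$, where
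\begin{equation}\label{eq:sigma}
\sigma_\lambda(\ell):=\ell^2+2\pi\gamma\Big(\frac{1+e^{-2\lambda\mu}}{\mu}-\frac{1-e^{-2\lambda\kappa}}{\kappa}\Big),\qquad\mu=\sqrt{\kappa^2+\ell^2}.
\end{equation}
\end{Lemma}

\begin{proof}
The curvature term is smooth near $\lambda$, with derivative $-\Delta$ at $\lambda$, as one sees by expanding $(1+|\nabla\vp|^2)^{-1/2}$ in the Banach algebra $C^{1,\alpha}$. For the other term, apply Lemma \ref{lem:key} to $E=\Omega_\lambda$ and the fields
\begin{equation}\label{eq:xi}
\xi_w(t,z):=w(t)\sin\Big(\frac{\pi z}{2\lambda}\Big)e_3,
\end{equation}
which depend linearly and continuously on $w\in X^2$. For small $w$, the map $\Phi_{\xi_w}$ is increasing on each vertical line and sends $(t,\pm\lambda)$ to $(t,\pm(\lambda+w(t)))$. So it maps $\Omega_\lambda$ onto $\Omega_{\lambda+w}$, and the nonlocal term of $\cF(\lambda+w)$ is $\gamma\,T(\xi_w)(\cdot,\lambda)$. This is a smooth function of $w$ with values in the periodic Lipschitz functions. Hence $\cF$ is smooth and $L_\lambda+\Delta$ is compact.

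In \eqref{eq:DT}, take $\eta=\xi_w$, $x=(t,\lambda)$ and $y=(t-r,z)$. The divergence is just $\partial_z$, and integrating over $|z|<\lambda$ for $r\neq0$ we get
\[
(L_\lambda+\Delta)w(t)=\gamma\int_{\R^2}\Big\{G(r,0)\big(w(t-r)-w(t)\big)+G(r,2\lambda)\big(w(t-r)+w(t)\big)\Big\}\,dr.
\]
Now \eqref{eq:sigma} follows from \eqref{eq:FT}.
\end{proof}

\begin{Lemma}\label{lem:eig}
Assume \eqref{eq:gamma}. Then $\lambda\mapsto\sigma_\lambda(1)$ has exactly one zero $\lambda_*>0$, and its derivative $\sigma'$ at $\lambda_*$ is negative. Moreover $\sigma_{\lambda_*}(\ell)>0$ for $\ell=0$ and for all real $\ell>1$.
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{eq:dl}
\partial_\lambda\sigma_\lambda(\ell)=-4\pi\gamma\big(e^{-2\lambda\mu}+e^{-2\lambda\kappa}\big)<0.
\end{equation}
Also $\sigma_0(1)>0$, while $\lim_{\lambda\to\infty}\sigma_\lambda(1)<0$ by the lower bound in \eqref{eq:gamma}. This proves the first claim. Next, $\sigma_\lambda(0)=4\pi\gamma e^{-2\lambda\kappa}/\kappa>0$. For $\ell\ge1$, regard $\sigma_\lambda$ as a function of $\mu$, using $\ell^2=\mu^2-\kappa^2$. Since $(1+a)e^{-a}<1$ for $a>0$, the upper bound in \eqref{eq:gamma} gives
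\[
\partial_\mu\sigma_\lambda=2\mu-2\pi\gamma\,\frac{1+(1+2\lambda\mu)e^{-2\lambda\mu}}{\mu^2}>\frac{2(\mu^3-2\pi\gamma)}{\mu^2}\ge0.
\]
Thus $\sigma_{\lambda_*}(\ell)>\sigma_{\lambda_*}(1)=0$ for $\ell>1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:slab}}\label{ss:proof}
As in \cite{CR}, we divide the equation by the amplitude $s$. Near $(0,\lambda_*,0)\in\R\times\R\times X^2_\perp$, define a smooth map into $X^0$ by
\begin{equation}\label{eq:M}
\cM(s,\lambda,v):=\int_0^1D\cF\big(\lambda+\tau s(\bar v+v)\big)[\bar v+v]\,d\tau.
\end{equation}
Then
\begin{equation}\label{eq:sM}
s\,\cM(s,\lambda,v)=\cF\big(\lambda+s(\bar v+v)\big)-\cF(\lambda),\qquad\cM(0,\lambda,v)=\sigma_\lambda(1)\bar v+L_\lambda v.
\end{equation}
In particular $\cM(0,\lambda_*,0)=0$.

By symmetry, the four Fourier coefficients with $|k|=1$ of a function in $X^2$ are equal. Hence $X^2=\R\bar v\oplus X^2_\perp$, and these coefficients vanish on $X^2_\perp$. If we identify $(a,v)\in\R\times X^2_\perp$ with $a\bar v+v$, the derivative of $\cM$ with respect to $(\lambda,v)$ at $(0,\lambda_*,0)$ is
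\[
A:X^2\to X^0,\qquad A(a\bar v+v)=a\sigma'\bar v+L_{\lambda_*}v.
\]
This operator multiplies the $k$-th Fourier coefficient by $\sigma'$ if $|k|=1$, and by $\sigma_{\lambda_*}(|k|)$ otherwise. It is injective by Lemma \ref{lem:eig}. It differs from $L_{\lambda_*}$ by an operator of rank one, so $A+\Delta$ is compact, and $A$ is an isomorphism by \eqref{eq:fred}.

The implicit function theorem gives a smooth curve $s\mapsto(\lambda_s,v_s)$, $|s|<s_0$, with $(\lambda_0,v_0)=(\lambda_*,0)$ and $\cM(s,\lambda_s,v_s)=0$. For small $s_0$, both $\lambda_s$ and $\vp_s$ are positive. By \eqref{eq:sM} we have $\cF(\vp_s)=\cF(\lambda_s)$, and by \eqref{eq:flat} this is \eqref{eq:value}. \qed

\begin{Remark}\label{rem:large}
The upper bound in \eqref{eq:gamma} served only to exclude that $\sigma_\lambda(1)=\sigma_\lambda(\sqrt n)=0$ for an integer $n\ge2$. The function $\lambda\mapsto\gamma^{-1}\big(\sigma_\lambda(\sqrt n)-n\sigma_\lambda(1)\big)$ does not depend on $\gamma$, and it is strictly increasing by \eqref{eq:dl}. So for each $n$ this coincidence occurs for at most one $\lambda$, and then $\sigma_\lambda(1)=0$ determines $\gamma$. This $\gamma$ exceeds $\kappa n/(2\pi)$, because $\sigma_\lambda(\sqrt n)>n-2\pi\gamma/\kappa$. Therefore Theorem \ref{th:slab} holds for all $\gamma$ satisfying the lower bound in \eqref{eq:gamma}, with at most finitely many exceptions in each bounded interval.
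\end{Remark}

\section{Periodic lamellae and proof of Theorem \ref{th:lam}}\label{s:lam}

We first add distant copies of the set to Lemma \ref{lem:key}. Let $\scrL\subset\R^3$ be a lattice of rank at least one, and let $\Pi$ be the orthogonal projection onto its span. Let $E$ be an open set such that $\Pi E$ is bounded. For small $\e\ne0$ and all $\xi\in\cU$, the sets $\Phi_\xi(E)+p/\e$, $p\in\scrL$, have disjoint closures. On $\overline E$ we define
\[
T(\e,\xi):=U_{\Phi_\xi(E)+\e^{-1}\scrL}\circ\Phi_\xi,\qquad T(0,\xi):=T(\xi).
\]
Note that $\e^{-1}\scrL=|\e|^{-1}\scrL$.

\begin{Lemma}\label{lem:far}
For some $\e_1>0$, the map $T:(-\e_1,\e_1)\times\cU\to C^{0,1}(\overline E)$ is smooth. Moreover $\|T(\e,0)-T(0,0)\|_{C^{0,1}(\overline E)}\le Ce^{-c/|\e|}$, with $c=c(\kappa,\scrL)>0$.
\end{Lemma}

\begin{proof}
The vectors $\Pi(\Phi_\xi(x)-\Phi_\xi(y))$, with $x,y\in\overline E$ and $\xi\in\cU$, form a bounded set. Choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ on it. Then $T(\e,\xi)$ is given on $\overline E$ by \eqref{eq:T} with $G$ replaced by $G+R(\e,\cdot)$, where
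\[
R(\e,x):=\chi(\Pi x)\sum_{p\in\scrL\setminus\{0\}}G(x-p/\e),\qquad R(0,x):=0.
\]
Let $q=p/\e$ with $p\ne0$, and let $\Pi x\in\operatorname{supp}\chi$. For small $\e$, uniformly in $p$ and $x$,
\[
|x-q|^2=|x|^2-2\,\Pi x\cdot q+|q|^2\ge|x|^2+\tfrac12|q|^2,\qquad\text{so}\qquad|x-q|\ge\tfrac12(|x|+|q|)\ge1.
\]
We have $|D^nG(y)|\le C_ne^{-\kappa|y|}$ for $|y|\ge1$, and $|\partial_\e^jq|\le C_j|q|^{j+1}$. Therefore
\begin{equation}\label{eq:R}
|\partial_\e^jD_x^nR(\e,x)|\le C_{j,n}\,e^{-\kappa|x|/2}\sum_{p\ne0}|p/\e|^{2j}e^{-\kappa|p/\e|/2}\le C_{j,n}'\,e^{-\kappa|x|/2}e^{-c/|\e|},
\end{equation}
with $c=\frac\kappa4\min_{p\ne0}|p|$. So $R$ is smooth across $\e=0$, and every $\partial_\e^j(G+R)$ satisfies \eqref{eq:DG} uniformly in $\e$.

A derivative in $\e$ merely replaces the kernel by another one satisfying \eqref{eq:DG}. Hence \eqref{eq:major} holds for all derivatives in $(\e,\xi)$, and the smoothness proof of Lemma \ref{lem:key} applies with $(\e,\xi)$ in place of $\xi$. The last claim follows from \eqref{eq:R}, since $T(\e,0)-T(0,0)=\int_ER(\e,\cdot-y)\,dy$.
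\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lam}]
Put $\cF(\e,\psi)(t):=\cH_{\cL^\e_\psi}(t,\psi(t))$. The set $\cL^\e_\psi$ is invariant under $z\mapsto-z$ and under its vertical period, so this function gives all values of $\cH_{\cL^\e_\psi}$. It has the periods and symmetries of $\psi$, and it is constant when $\psi$ is. Apply Lemma \ref{lem:far} with $E=\Omega_{\lambda_*}$, $\scrL=\Z e_3$ and the fields \eqref{eq:xi}. It shows that $\cF(\e,\psi)\in X^0$ is smooth near $(0,\lambda_*)\in\R\times X^2$, with $\cF(0,\psi)=\cF(\psi)$.

Define $\cM(\e,s,\lambda,v)$ by \eqref{eq:M}, using $\cF(\e,\cdot)$. At $(0,0,\lambda_*,0)$ it vanishes, and its derivative in $(\lambda,v)$ is the isomorphism $A$ of Section \ref{ss:proof}. The implicit function theorem, with parameters $(\e,s)$, gives a smooth map $(\lambda_{\e,s},v_{\e,s})$ such that $\cF(\e,\psi_{\e,s})=\cF(\e,\lambda_{\e,s})$. By local uniqueness it equals $(\lambda_s,v_s)$ for $\e=0$.
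\end{proof}

\section{Periodic lattices of near-cylinders and near-balls}\label{s:latt}

\subsection{Proof of Theorem \ref{th:latt}: existence}
Let $Y^j$ be the space of even functions in $C^{j,\alpha}(S^{N-1})$. For small $\e\neq0$ and small $w\in Y^2$, put
\[
\cQ(\e,w)(\theta):=\cH_{E_{1+w}+\e^{-1}\scrL}\big((1+w(\theta))\theta\big),
\]
and define $\cQ(0,w)$ in the same way with the single set $E_{1+w}$. By translation invariance, $\cQ(\e,w)$ gives all values of $\cH$ on the boundary. It is even, because the set is invariant under $x\mapsto-x$.

Fix $h\in C_c^\infty(0,\infty)$ with $h(1)=1$, and let $\xi_w(r\theta,x'):=h(r)w(\theta)\theta$ for $r\ge0$, $\theta\in S^{N-1}$ and $x'\in\R^{3-N}$. For small $w$ we have $\Phi_{\xi_w}(E_1)=E_{1+w}$. So the nonlocal term of $\cQ$ is $\gamma\,T(\e,\xi_w)|_{S^{N-1}}$, with $E=E_1$. The curvature term is a smooth function of $w$ and its first two derivatives, and its linearization at $w=0$ is the Jacobi operator $J=-\Delta_{S^{N-1}}-(N-1)$. By Lemma \ref{lem:far}, the map $\cQ$ is smooth near $(0,0)$ with values in $Y^0$, and
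\[
L:=D_w\cQ(0,0)=J+\gamma\cK,
\]
where $\cK:Y^2\to Y^0$ is compact and depends neither on $\gamma$ nor on $\scrL$.

The kernel of $J$ consists of the linear functions, which are odd. So $J:Y^2\to Y^0$ is an isomorphism by \eqref{eq:fred}. Let $\Gamma_N$ be the set of $\gamma>0$ for which $L$ is not injective, that is, for which $-1/\gamma$ is an eigenvalue of $J^{-1}\cK$. The eigenvalues of a compact operator can accumulate only at $0$, so $\Gamma_N$ has finitely many points in each bounded interval.

For $\gamma\notin\Gamma_N$, the operator $L$ is an isomorphism by \eqref{eq:fred}. The implicit function theorem gives a smooth curve $w_\e\in Y^2$ with $w_0=0$ and $\cQ(\e,w_\e)=\cQ(0,0)=\cH_{E_1}$. As $\e\to0$,
\[
\cQ(0,0)-\cQ(\e,0)=\cQ(\e,w_\e)-\cQ(\e,0)=Lw_\e+o(\|w_\e\|_{Y^2}).
\]
The left side is $O(e^{-c/\e})$ in $Y^0$ by Lemma \ref{lem:far}. Hence $\|w_\e\|_{Y^2}\le e^{-c/(2\e)}$ for small $\e>0$.

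\subsection{The perturbations are not constant}
The next proposition, with $\Lambda=\e^{-1}\scrL$, completes the proof of Theorem \ref{th:latt}.

\begin{Proposition}
Let $\Lambda\subset\R^N$ be a lattice of rank at least one, let $d:=\min_{p\in\Lambda\setminus\{0\}}|p|$, and let $0<\rho<d/2$. Then $E_\rho+\Lambda$ is not an equilibrium pattern, for any $\kappa,\gamma>0$.
\end{Proposition}

\begin{proof}
We work in $\R^N$, and $B_r$ denotes the ball of radius $r$ about $0$. Let $g=G$ if $N=3$, and $g(x)=\int_\R G(x,z)\,dz$ if $N=2$. This function is positive, decays exponentially, tends to $+\infty$ at $0$, and away from $0$ it solves
\begin{equation}\label{eq:helm}
\Delta u=\kappa^2u.
\end{equation}
By the maximum principle, a solution of \eqref{eq:helm} in a ball is determined by its boundary values.

We recall the mean value property. Let $u_0$ be the average of $e^{\kappa x_1}$ over rotations. If $u$ solves \eqref{eq:helm} near $\overline{B_\rho}$, its average over rotations is a solution that is constant on $\partial B_\rho$. It is therefore a multiple of $u_0$, namely $u(0)u_0$. So $\int_{B_\rho}u=b\,u(0)$ with $b:=\int_{B_\rho}u_0>0$. In particular $U_{E_\rho}(x)=b\,g(x)$ for $|x|>\rho$. On $\partial B_\rho$ we thus have
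\[
\cH_{E_\rho+\Lambda}=\cH_{E_\rho}+\gamma b\,W,\qquad W(x):=\sum_{p\in\Lambda\setminus\{0\}}g(x-p),
\]
and $\cH_{E_\rho}$ is constant. Outside $\Lambda\setminus\{0\}$ the series converges locally uniformly, so $W$ solves \eqref{eq:helm} and is real analytic there.

Suppose that $W$ is constant on $\partial B_\rho$. Choose $p\in\Lambda$ with $|p|=d$ and a rotation $O$ with $Op\notin\Lambda$. The function $W\circ O-W$ solves \eqref{eq:helm} in $B_d$ and vanishes on $\partial B_\rho$. Hence it vanishes in $B_\rho$, and by analyticity in $B_d$. Thus $W(\tau Op)=W(\tau p)$ for $0<\tau<1$. As $\tau\uparrow1$, the left side stays bounded and the right side tends to $+\infty$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACC} E. Acerbi, C.-N. Chen and Y. S. Choi, \emph{Bifurcation for a sharp interface generation problem}, Interfaces Free Bound. 27 (2025), 403--457.

\bibitem{CFW} X. Cabr\'e, M. M. Fall and T. Weth, \emph{Near-sphere lattices with constant nonlocal mean curvature}, Math. Ann. 370 (2018), 1513--1569.

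\bibitem{CL} M. Costabel and F. Le Lou\"er, \emph{Shape derivatives of boundary integral operators in electromagnetic scattering. Part I: Shape differentiability of pseudo-homogeneous boundary integral operators}, Integral Equations Operator Theory 72 (2012), 509--535.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{DGM} F. De Regibus, M. Grossi and M. Musso, \emph{Bifurcations in isoperimetric problems with nonlocal interactions}, arXiv:2604.19170.

\bibitem{PMZ} M. del Pino, M. Musso and A. Z\'u\~niga, \emph{Closed bifurcation curves and symmetry breaking in an attractive-repulsive liquid drop model}, arXiv:2612.49598.

\bibitem{Fa} M. M. Fall, \emph{Periodic patterns for a model involving short-range and long-range interactions}, arXiv:1711.10825; Nonlinear Anal. 175 (2018), 73--107.

\bibitem{FF} G. Foghem and M. M. Fall, \emph{Delaunay-type interface in a screened model of diblock copolymer melts}, arXiv:2609.01333.

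\bibitem{Fr} R. L. Frank, \emph{Non-spherical equilibrium shapes in the liquid drop model}, J. Math. Phys. 60 (2019), 071506.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{He} U. Heilig, \emph{On Lichtenstein's analysis of rotating Newtonian stars}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 457--487.

\bibitem{Mu} C. B. Muratov, \emph{Theory of domain patterns in systems with long-range interactions of Coulomb type}, Phys. Rev. E 66 (2002), 066108.

\bibitem{Po} R. Potthast, \emph{Fr\'echet differentiability of boundary integral operators in inverse acoustic scattering}, Inverse Problems 10 (1994), 431--447.

\end{thebibliography}

\end{document}
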